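\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\d{{\rm d}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{\bf A short proof of the general formula for information operators in semiparametric models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao (2018) gave closed formulas for the score and information operators of a broad class of semiparametric models. We derive them from one mixed partial derivative, taken on a two-parameter submodel in which the nuisance measure moves linearly. The same calculation serves finite measures and probability measures, and it needs no auxiliary lemma. It identifies the multiplier in the information operator as the density of a mean functional that can be read off the likelihood. It also shows that, for probability measures, the multiplier as originally stated lacks an additive constant, which we supply. Models for survival data and missing covariates serve as illustrations.
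\end{abstract}

\section{Introduction}
Let $\ell(s,t)$ be the log-density of a smooth model with two real parameters, and let subscripts denote partial derivatives at the origin. The density $e^{\ell(s,t)}$ integrates to one. Differentiating this fact in $t$, and then in $s$, gives
\begin{equation}\label{eq:bartlett}
E(\ell_t)=0,\qquad E(\ell_s\ell_t)=-E(\ell_{st}),
\end{equation}
the first two identities of \citet{bartlett:1953}. An entry of the information matrix thus costs one mixed derivative.

A semiparametric model
\begin{equation}\label{eq:model}
\{P_{\theta,\eta}:\theta\in\mathbb R^p,\ \eta\in H\}
\end{equation}
has an information operator in place of a matrix. We take $H$ to be a nonparametric family either of finite positive measures or of probability measures. The tangent space $\dot H$ at $\eta$ is $L_2(\eta)$ in the first case and its mean-zero subspace $L_2^0(\eta)$ in the second. Fix $(\theta,\eta)$ and drop it from the notation. Write $\dot l$ for the score for $\theta$, $B:\dot H\to L_2(P)$ for the score operator for $\eta$, and $B^*$ for its adjoint. Efficient estimation of $\theta$ turns on the equation $B^*B\tilde a=B^*\dot l$ \citep{begun:1983,bickel:1993,van:1998}, so one wants both of its sides in explicit form.

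Information calculations were long carried out for one model at a time. Examples are \citet{murphy:1995}, \citet{parner:1998} and \citet{zeng:2006} for counting processes, and \citet{huang:1996} for interval censoring. \citet[Theorem 1]{mao:2018} found one set of formulas for a whole class of likelihoods. The proof there, the only one we know, rests on a lemma about differentiating a family of scores along a path of measures. The lemma is applied three times: to $\dot l$, to $Ba$ for finite measures, and to $Ba$ for probability measures. In the last application the direction $a$ leaves the tangent space as $\eta$ moves, so it must be recentered along the path and the recentering differentiated too. That calculation is only indicated. Throughout, we refer to the arXiv text of the theorem; we have not been able to compare the journal version \citep{mao:2020}, which may differ.

In this paper, we apply \eqref{eq:bartlett} directly to the submodel
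\begin{equation}\label{eq:plane}
\theta_s=\theta+sh,\qquad \d\eta_{s,t}=(1+sa+tb)\,\d\eta ,
\end{equation}
where $h\in\mathbb R^p$ and $a,b\in\dot H$ are bounded. If $a$ and $b$ have mean zero, $\eta_{s,t}$ has the same mass as $\eta$. The submodel therefore serves both kinds of $H$, no direction has to move, and one derivative $\ell_{st}$ gives $B^*\dot l$ and $B^*B$ together. The original formula for $B^*B$ turns out to be false in general for probability measures. We prove it with the necessary correction, and we prove every other assertion of the theorem as stated.

The formulas, and the idea of reaching them through second derivatives, are Mao's. Linear perturbations of a measure are standard \citep[Ch.~25]{van:1998}, and second derivatives along submodels have been used to study semiparametric information before \citep[e.g.,][]{murphy:1999}. Our contribution is the shorter route and the correction.

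\section{The general formula}
The class of models in question has log-likelihood
\begin{equation}\label{eq:lik}
\log p_{\theta,\eta}=r(\theta)+f\left\{\int g(u;\theta)\,\d\eta(u)\right\}+L(\log\dot\eta).
\end{equation}
Here $\dot\eta$ is the density of $\eta$ relative to a dominating measure. The real functions $r$, $f$, $g$ and the linear functional $L$ may all depend on the data. We write $\dot r$ and $\dot g$ for gradients in $\theta$, and $\dot f$ and $\ddot f$ for the first two derivatives of $f$ evaluated at $\int g\,\d\eta$.

To state the two cases together, define an operator $\Pi$ on $\eta$-integrable functions and a constant $\rho$ by
\[
\begin{array}{lll}
\Pi w=w, & \rho=0, & \mbox{if }\dot H=L_2(\eta),\\[2pt]
\Pi w=w-\int w\,\d\eta,\quad & \rho=E\{L(1)\},\quad & \mbox{if }\dot H=L_2^0(\eta).
\end{array}
\]
With $\Pi$ acting on $g$ and on each component of $\dot g$ as functions of $u$, put
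\begin{equation}\label{eq:functions}
\begin{aligned}
\alpha(v)&=-E\{\dot f\,(\Pi\dot g)(v)\}, &
\beta(v,u)&=-E\{\ddot f\,(\Pi g)(v)\,\dot g(u)\},\\
\gamma(v)&=\rho-E\{\dot f\,(\Pi g)(v)\},\quad &
\kappa(v,u)&=-E\{\ddot f\,(\Pi g)(v)\,(\Pi g)(u)\}.
\end{aligned}
\end{equation}

\citet{mao:2018} works under a standing convention that scores are pointwise derivatives and that limiting operations may be interchanged as needed. We keep that convention and list the instances of it that we use.

\begin{condition}[Smoothness]\label{cond:smooth}
The operator $B$ is bounded. For $h\in\mathbb R^p$ and bounded $a,b\in\dot H$, the parameters \eqref{eq:plane} form a submodel of \eqref{eq:model} near $(s,t)=(0,0)$, whose scores are the pointwise derivatives of its log-likelihood. The derivatives $\partial_s$, $\partial_t$ and $\partial_s\partial_t$ may be taken inside $L$, inside integrals with respect to $\eta$, and inside the integral of the density over the sample space. The expectations in $\rho$ and in \eqref{eq:functions} converge absolutely, also after integration of $u$ and $v$ with respect to $\eta$.
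\end{condition}

An unbounded $a\in\dot H$ need not define a path of positive measures. For such $a$ we read $L(a)$ as the limit in probability of $L(a_n)$, where $a_n=\Pi\{aI(|a|\le n)\}$. This is the ordinary value when $L$ is integration against a finite random measure for which $a$ is integrable.

The following theorem is proved in the Appendix. The idea is that $L$ enters $\ell_{st}$ only through the term $-L(ab)$, and the first identity in \eqref{eq:bartlett} already gives the expectation of that term.

\begin{theorem}\label{thm:main}
Let model \eqref{eq:model} have log-likelihood \eqref{eq:lik} and satisfy Condition \ref{cond:smooth}. Then, for either tangent space,
\begin{align}
\dot l&=\dot r+\dot f\int\dot g\,\d\eta,\label{eq:l}\\
Ba&=\dot f\int ga\,\d\eta+L(a),\label{eq:B}\\
B^*\dot l&=\alpha+\int\beta(\cdot,u)\,\d\eta(u),\label{eq:Bl}\\
B^*Ba&=\Pi(\gamma a)+\int\kappa(\cdot,u)a(u)\,\d\eta(u).\label{eq:BB}
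\end{align}
Each of \eqref{eq:B} and \eqref{eq:BB} holds for all bounded $a\in\dot H$, and more generally for all $a\in\dot H$ for which its integrals converge absolutely almost everywhere. In addition,
\begin{equation}\label{eq:mean}
E\{L(c)\}=\int\gamma c\,\d\eta\qquad\mbox{for every bounded function }c.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:extend}
Passing the mixed derivative through $L$ is not a real restriction. The proof of \eqref{eq:Bl} and \eqref{eq:BB} works equally with directions that take finitely many values. For these, $\log(1+sa+tb)$ stays in a fixed finite-dimensional space, and linearity of $L$ suffices. The proof also covers vector-valued $g$, once $\dot f$ is read as a gradient and $\ddot f$ as a Hessian.
\end{remark}

Formulas \eqref{eq:l}--\eqref{eq:BB} are those of \citet[Theorem 1]{mao:2018}, except that the constant $\rho$ is absent there. This makes no difference for finite measures. For probability measures it does.

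\begin{proposition}\label{prop:rho}
In the setting of Theorem \ref{thm:main}, let $\dot H=L_2^0(\eta)\ne\{0\}$. Formula \eqref{eq:BB} remains true with $\rho$ deleted from $\gamma$ if and only if $E\{L(1)\}=0$.
\end{proposition}
\begin{proof}
The deletion lowers the right side of \eqref{eq:BB} by $\Pi(\rho a)=\rho a$.
\end{proof}

For a direct counterexample to the uncorrected formula, observe $X\sim\eta$ together with an independent $N(\theta,1)$ variable. Then $f=g=0$ and $L(c)=c(X)$. The operator $Ba=a(X)$ is an isometry, so $B^*B$ is the identity, whereas the formula without $\rho$ gives zero. The original method yields the same constant when carried through: along $\d\eta_t=(1+tb)\,\d\eta$, the recentered term $L(a-\int a\,\d\eta_t)$ has derivative $-L(1)\int ab\,\d\eta$.

Identity \eqref{eq:mean} determines the multiplier from $L$ alone.

\begin{corollary}\label{cor:mean}
In the setting of Theorem \ref{thm:main}, suppose that $L(c)=\int c\,\d N$ for a random measure $N$. Then $\gamma$ is the density of the mean measure of $N$ with respect to $\eta$. In particular, $L\equiv0$ forces $\gamma=0$ almost everywhere.
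\end{corollary}
\begin{proof}
Take $c$ in \eqref{eq:mean} to be an indicator.
\end{proof}

The case $L\equiv0$ is Proposition 1 of \citet{mao:2018}, where it is deduced from the fact that scores have mean zero. Our proof of \eqref{eq:mean} is that observation with $L$ retained.

\section{Applications}
We revisit examples from \citet[\S3]{mao:2018}, assuming Condition \ref{cond:smooth} in each.

\subsection{Transformation models for counting processes}
In the model of \citet{zeng:2006}, $\eta=\Lambda$ is a baseline measure on $[0,\tau]$. The observed counting process $N$ has compensator $\int_0^t W(u)\,\d\Lambda(u)$, where
\[
W(t)=Y(t)\,e^{\theta^\T Z(t)}\,\dot G\left\{\int_0^t e^{\theta^\T Z(u)}\,\d\Lambda(u)\right\}.
\]
Here $Y$ is the at-risk indicator, $Z$ the covariate process, and $G$ a known transformation. The likelihood has the form \eqref{eq:lik} with $L(c)=\int c\,\d N$ and a vector-valued $g$, as allowed by Remark \ref{rem:extend}. Since $N$ has mean measure $E\{W(t)\}\,\d\Lambda(t)$, Corollary \ref{cor:mean} gives
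\[
\gamma(t)=E\{W(t)\}
\]
without any differentiation of $f$. For the Cox model, $G(x)=x$ and $f$ is linear. Hence $\kappa=0$, and $B^*B$ is multiplication by $E\{Y(t)e^{\theta^\T Z(t)}\}$.

\subsection{Regression with missing covariates}
Let a response follow a parametric model given a covariate $Z\sim\eta$. Suppose that $Z$ is recorded when $R=1$ and coarsened at random when $R=0$ \citep{lawless:1999}. The density of $\eta$ enters the likelihood through $L(c)=Rc(Z)$, so Corollary \ref{cor:mean} gives
\[
\gamma(z)={\rm pr}(R=1\mid Z=z).
\]
This is the multiplier reported in \citet[\S3.4]{mao:2018}. The general formula without $\rho$ would give ${\rm pr}(R=1\mid Z=z)-{\rm pr}(R=1)$, which has mean zero and so cannot be positive everywhere. The correction thus reconciles the theorem with that example.

\section{Remarks}
The two parts of the information operator come from the two ways in which $\eta$ enters \eqref{eq:lik}. Along a straight line of measures, $\int g\,\d\eta$ is linear, so its only contribution is the curvature of $f$. This produces the kernel $\kappa$. The logarithm inside $L$ has a curvature of its own, which produces the multiplier $\gamma$.

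The calculation of $\ell_{st}$ uses nothing about $H$ except that it contains the measures in \eqref{eq:plane}. If $H$ is further restricted by linear constraints, such as known moments, the identity
\[
E\{(Ba)(Bb)\}=E\{L(ab)\}-E\left(\ddot f\int ga\,\d\eta\int gb\,\d\eta\right)
\]
therefore still holds for smooth submodels \eqref{eq:plane} whose directions respect the constraints. As in the original theorem, the smoothness has to be checked in each model.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\<w,c\>=\int wc\,\d\eta$. For integrable $w$ and bounded $c$ we have $\<w,\Pi c\>=\<\Pi w,c\>$. In particular, $g$ and $\dot g$ may be replaced by $\Pi g$ and $\Pi\dot g$ whenever they are paired with a bounded element of $\dot H$.

Fix $h\in\mathbb R^p$ and bounded $a,b\in\dot H$. Up to a term free of $(s,t)$, the log-likelihood of submodel \eqref{eq:plane} is
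\[
\ell(s,t)=r(\theta+sh)+f\{\<g(\cdot\,;\theta+sh),\,1+sa+tb\>\}+L\{\log(1+sa+tb)\}.
\]
At the origin, the chain rule gives
\begin{align*}
\ell_s&=h^\T(\dot r+\dot f\<\dot g,1\>)+\dot f\<g,a\>+L(a),\\
\ell_t&=\dot f\<g,b\>+L(b),\\
\ell_{st}&=\ddot f\<g,b\>\,(h^\T\<\dot g,1\>+\<g,a\>)+\dot f\,h^\T\<\dot g,b\>-L(ab).
\end{align*}
The first two lines prove \eqref{eq:l} and \eqref{eq:B}, and say that $\ell_s=h^\T\dot l+Ba$ and $\ell_t=Bb$.

For bounded $c$, the identity $E(\ell_t)=0$ with $b=\Pi c$ reads $E\{L(\Pi c)\}=-E(\dot f\<\Pi g,c\>)$. By the definitions of $\Pi$ and $\rho$, we also have $E\{L(c-\Pi c)\}=\rho\<1,c\>$. Adding the two gives $E\{L(c)\}=\<\gamma,c\>$, which is \eqref{eq:mean}.

Now take the expectation of $\ell_{st}$, using \eqref{eq:mean} with $c=ab$ for its last term and Fubini's theorem for the others. The second identity in \eqref{eq:bartlett} becomes
\[
\<B^*(h^\T\dot l+Ba),\,b\>=E(\ell_s\ell_t)=-E(\ell_{st})=\<w,b\>,
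\]
where
\[
w=h^\T\left\{\alpha+\int\beta(\cdot,u)\,\d\eta(u)\right\}+\gamma a+\int\kappa(\cdot,u)a(u)\,\d\eta(u).
\]
Taking $b=\Pi c$ for arbitrary bounded $c$ shows that $B^*(h^\T\dot l+Ba)=\Pi w$. By \eqref{eq:functions}, $\Pi$ fixes every term of $w$ other than $\gamma a$. Setting $a=0$ gives \eqref{eq:Bl}, and setting $h=0$ gives \eqref{eq:BB}.

Finally, let $a\in\dot H$ be unbounded. Its truncations $a_n=\Pi\{aI(|a|\le n)\}$ tend to $a$ pointwise and in $L_2(\eta)$, and are dominated by $|a|+\<|a|,1\>$. Apply \eqref{eq:B} and \eqref{eq:BB} to $a_n$. The left sides converge in $L_2$ because $B$ is bounded, and the integrals on the right converge almost everywhere by dominated convergence. Hence $L(a_n)$ converges in probability, and both formulas hold for $a$.
\end{proof}

\end{document}
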